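\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof of the Vorono\"{\i} formula for $\sigma_z^{(k)}(n)$]{A short proof of the Vorono\"{\i} summation formula for $\sigma_{z}^{(k)}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06; Secondary 33E20, 42A63.\\
\textit{Keywords and phrases.} Vorono\"{\i} summation formula, generalized divisor function, Hardy--Koshliakov integral, localization.}

\begin{abstract}
Let $\sigma_z^{(k)}(n)=\sum_{d^k\mid n}d^z$, where $k\in\mathbb N$ and $-1<\Re(z)<k$. Dixit, Maji and Vatwani obtained a Vorono\"{\i} summation formula for this function after identifying its kernel through a differential equation of order $2k+2$. We give a short proof which needs no such identification. Damping the kernel gives the formula for smooth test functions, and a localization argument supplies the sharp endpoints. The original statement needs two corrections: a factor $2$ is missing, and the dual series can diverge. We prove the formula in the whole strip with the series summed in Abel's sense, and hence in the ordinary sense whenever it converges. We also determine exactly when it converges. The Meijer $G$-function representation of the kernel and the formula for Schwartz functions follow in a few lines each.
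\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Much of what is known about the Dirichlet divisor problem rests on the summation formula of Vorono\"{\i} \cite{voronoi}. If $0<\alpha<\beta$ are not integers and $f$ is sufficiently regular, it reads
\begin{align}\label{vsf}
\sum_{\alpha<n<\beta}d(n)f(n)&=\int_\alpha^\beta(2\gamma+\log t)f(t)\,dt\nonumber\\
&\quad+\sum_{n=1}^\infty d(n)\int_\alpha^\beta f(t)\left(4K_0(4\pi\sqrt{nt})-2\pi Y_0(4\pi\sqrt{nt})\right)dt,
\end{align}
where $K_0$ and $Y_0$ are the usual Bessel functions. Among its many proofs are those of Koshliakov \cite{koshliakov}, for analytic $f$, and of Meurman \cite{meurman}. Oppenheim \cite{oppenheim} studied the corresponding series for $\sigma_z(n)$; see also Hafner \cite{hafner}. Berndt, Dixit, Roy and Zaharescu \cite[Theorem 6.1]{bdrz} proved the analogue of \eqref{vsf} for $\sigma_z(n)$ when $f$ is analytic and $|\Re(z)|<1/2$.

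Dixit, Maji and Vatwani \cite{dmv} extended \eqref{vsf} to the pair of functions
\begin{equation*}
\sigma_z^{(k)}(n):=\sum_{d^km=n}d^z,\qquad S_z^{(k)}(n):=\sum_{d^km=n}m^{\frac{1+z}{k}-1}.
\end{equation*}
Their main result is \cite[Theorem 2.2]{dmv}, the case $z=0$ of which goes back to Koshliakov (see \cite[Theorem 1.2]{dmv}). Its kernel is the generalized Hardy--Koshliakov integral
\begin{equation}\label{defH}
H_z^{(k)}(x):=\int_0^\infty u^{z-k}\cos(xu)\cos(u^{-k})\,du\qquad(x>0).
\end{equation}
For $k>1$, the general theory of Chandrasekharan and Narasimhan \cite{cn2} applies only at $z=(k-1)/2$, a case which is also treated by Roy, Sahoo and Vatwani \cite{rsv}. We know of no proof of the general formula other than the one in \cite{dmv}.

That proof follows Koshliakov's contour method, which produces an auxiliary kernel $K_z^{(k)}$. Most of the labour goes into relating $K_z^{(k)}$ to $H_z^{(k)}$. A differential equation of order $2k+2$ is derived for $H_z^{(k)}$ and matched with that of a Meijer $G$-function by means of Stirling numbers and symmetric polynomials. The $2k+2$ constants in its general solution are then computed in an appendix by Chorge, Dixit and Srivastava. The purpose of this paper is to give a proof which uses none of these steps.

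\section{Main results}\label{mr}
Throughout, $k\in\mathbb N$ and $z\in\mathbb C$ are fixed, with $-1<\Re(z)<k$. We put $a:=(1+z)/k$ and, for $t>0$,
\begin{align*}
W_n(t)&:=4(2\pi t)^{a-1}H_z^{(k)}\left((2\pi)^{1+\frac1k}(nt)^{\frac1k}\right),\\
M(t)&:=\begin{cases}\zeta(k-z)+\frac1k\zeta(a)t^{a-1},&\text{if }z\neq k-1,\\[2pt]
\frac1k\left((k+1)\gamma+\log t\right),&\text{if }z=k-1.\end{cases}
\end{align*}

\begin{theorem}\label{main}
Let $0<\alpha<\beta$ with $\alpha,\beta\notin\mathbb Z$, let $f\in C^\infty[\alpha,\beta]$, and put
\[
T_n:=S_z^{(k)}(n)\int_\alpha^\beta f(t)W_n(t)\,dt.
\]
Then
\begin{equation}\label{maineq}
\sum_{\alpha<n<\beta}\sigma_z^{(k)}(n)f(n)=\int_\alpha^\beta f(t)M(t)\,dt+\sum_{n=1}^\infty T_n,
\end{equation}
where the series has its Abel sum $\lim_{\epsilon\to0^+}\sum T_ne^{-\epsilon n}$, which always exists. In particular, \eqref{maineq} holds in the ordinary sense whenever the series converges.
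\end{theorem}

\begin{theorem}\label{conv}
In Theorem \ref{main}, let $r\ge0$ be the least integer such that $f^{(r)}(\alpha)$ and $f^{(r)}(\beta)$ are not both zero, with $r=\infty$ if there is none. Then $\sum T_n$ converges if and only if
\begin{equation}\label{range}
-k\left(r+\tfrac12\right)<\Re(z)<r+\tfrac12.
\end{equation}
\end{theorem}

Theorem \ref{main} is \cite[Theorem 2.2]{dmv}, without the hypothesis that $f$ be analytic, and with the following two corrections.

\begin{remark}
In \cite[Theorem 2.2]{dmv}, the constant $4$ in $W_n$ appears as $2$. The value $4$ agrees with \cite[Theorems 1.2 and 2.4]{dmv}. It also agrees with \eqref{vsf}, by Hardy's evaluation $H_0^{(1)}(x)=K_0(2\sqrt x)-\frac\pi2Y_0(2\sqrt x)$.
\end{remark}

\begin{remark}
No summation method is mentioned in \cite{dmv}. With ordinary convergence, however, the statement is false in part of the strip: by Theorem \ref{conv}, the series diverges for $f=1$ and $\Re(z)\ge1/2$. (In \cite[Section 5.1]{dmv}, a series which converges locally uniformly in an open half-plane is integrated termwise along arcs ending on its boundary.) Theorems \ref{main} and \ref{conv} give the ordinary identity in every case in which it is true.
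\end{remark}

Our method also recovers \cite[Theorems 2.1 and 2.4]{dmv}. Write $\int_{(c)}$ for $\int_{c-i\infty}^{c+i\infty}$, and set
\[
s':=1-a+\frac sk,\qquad c_0:=\max\{0,\,1-k+\Re(z)\}.
\]
Thus $\Re(s)>c_0$ means that both $s$ and $s'$ have positive real part. For $x\ne0$, $|\arg x|\le\frac{\pi}{2k}$ and $c_0<c\le\frac{1+\Re(z)}{k+1}$, the auxiliary kernel of \cite{dmv} is
\[
K_z^{(k)}(x):=\frac1{2\pi ik}\int_{(c)}\Gamma(s)\cos\left(\frac{\pi s}2\right)\Gamma(s')x^{-s}\,ds.
\]

\begin{theorem}\label{kernel}
For $x>0$,
\begin{align*}
H_z^{(k)}(x)&=\frac12\sum_{\pm}e^{\pm\frac{i\pi(1-a)}2}K_z^{(k)}\left(e^{\mp\frac{i\pi}{2k}}x\right)\\
&=\frac{\pi}{2^a\sqrt k}\,G^{\,k+1,0}_{0,2k+2}\left(\begin{matrix}-\\b_1,\dots,b_{2k+2}\end{matrix}\;\Big|\;\frac14\left(\frac x{2k}\right)^{2k}\right),
\end{align*}
where $b_j=\frac{j-1}k$ and $b_{k+1+j}=1-\frac{2j-1}{2k}$ for $1\le j\le k$, while $b_{k+1}=\frac{1-a}2$ and $b_{2k+2}=1-\frac a2$.
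\end{theorem}

\begin{theorem}\label{schwartz}
If $f$ is a Schwartz function on $\mathbb R$, then
\begin{align*}
\sum_{n=1}^\infty\sigma_z^{(k)}(n)f(n)&=-\frac12\zeta(-z)f(0)+\int_0^\infty f(t)M(t)\,dt\\
&\quad+\sum_{n=1}^\infty S_z^{(k)}(n)\int_0^\infty f(t)W_n(t)\,dt.
\end{align*}
\end{theorem}

\subsection{The method and its sources}
The whole proof of Theorem \ref{main} is in Sections \ref{hk} and \ref{vor}. It has two ideas.

The first is to damp both cosines in \eqref{defH}, and to remove the damping only after integrating against a test function. All Mellin integrals in the proof then converge absolutely. The damped integral is Kr\"atzel's function, whose Mellin--Barnes representation is known \cite{kst}. Related limiting arguments, together with stationary phase, occur in Qi's theory of Bessel functions of high rank \cite{qi}. The contour shift that follows is standard, and is also used in \cite[Section 5.2]{dmv}.

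The second is that, in the variable $t^{1/(k+1)}$, the dual series is essentially a differential operator applied to an absolutely convergent trigonometric series. The smooth formula forces the sum of that series to be regular away from the integers, and this is all that the endpoints require. The device is modelled on Riemann's localization principle \cite[Chapter IX]{zygmund}. Chandrasekharan and Narasimhan \cite{cn1} used the related equiconvergence theorems of Zygmund for series of Bessel functions.

\section{Preliminaries}\label{prelim}
We use only textbook facts. Multiplication of Dirichlet series gives
\begin{equation}\label{dirichlet}
\sum_{n=1}^\infty\frac{\sigma_z^{(k)}(n)}{n^w}=\zeta(w)\zeta(kw-z),\qquad
\sum_{n=1}^\infty\frac{S_z^{(k)}(n)}{n^{s/k}}=\zeta(s)\zeta(s'),
\end{equation}
with absolute convergence for $\Re(w)>\max\{1,\Re(a)\}$ and $\Re(s)>\max\{1,1+\Re(z)\}$ respectively. Note that $M(t)$ is the sum of the residues of $\zeta(w)\zeta(kw-z)t^{w-1}$ at $w=1$ and $w=a$. These points merge when $z=k-1$.

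The zeta function has polynomial growth in vertical strips, and
\begin{equation}\label{fe}
\zeta(1-s)=X(s)\zeta(s),\qquad X(s):=2(2\pi)^{-s}\Gamma(s)\cos\left(\frac{\pi s}2\right).
\end{equation}
Stirling's formula gives $|\Gamma(\sigma+iT)|\asymp|T|^{\sigma-1/2}e^{-\pi|T|/2}$ for bounded $\sigma$ and $|T|\ge1$, and we have
\begin{equation}\label{cahen}
e^{-p}=\frac1{2\pi i}\int_{(c)}\Gamma(s)p^{-s}\,ds\qquad(c>0,\ \Re(p)>0).
\end{equation}
Lastly, the stationary phase expansion \cite[Section 7.7]{hormander} states that, for $B\in C_c^\infty(\mathbb R)$ and $J\ge0$, as $y\to\infty$,
\begin{equation}\label{sp}
\int_{\mathbb R}B(w)e^{\pm iyw^2}dw=\sum_{j=0}^J\frac{\sqrt\pi\,B^{(2j)}(0)}{4^jj!}\,\frac{e^{\pm i\pi(2j+1)/4}}{y^{j+1/2}}+O\left(y^{-J-3/2}\right).
\end{equation}
Our Fourier transform is $\widehat g(\tau)=\int_{\mathbb R}g(\xi)e^{-i\tau\xi}\,d\xi$.

\section{The Hardy--Koshliakov integral $H_z^{(k)}(x)$}\label{hk}

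\subsection{Damping of $H_z^{(k)}(x)$}
Let $\mathcal D:=\{(p,q):\Re(p)\ge0,\ \Re(q)\ge0,\ pq\ne0\}$ and
\[
E(p,q):=\int_0^\infty u^{z-k}\exp\left(-pu-qu^{-k}\right)du.
\]

\begin{lemma}\label{damp}
The integral $E$ converges locally uniformly on $\mathcal D$, and so is continuous there. If $\Re(p)>0$, $\Re(q)>0$ and $c>c_0$, then
\begin{equation}\label{EMB}
E(p,q)=\frac1{2\pi ik}\int_{(c)}\Gamma(s)\Gamma(s')p^{-s}q^{-s'}\,ds.
\end{equation}
\end{lemma}
\begin{proof}
The substitution $v=u^{-k}$ on $(0,1)$ gives
\[
E(p,q)=\int_1^\infty e^{-pu}\left(u^{z-k}e^{-qu^{-k}}\right)du+\frac1k\int_1^\infty e^{-qv}\left(v^{-a}e^{-pv^{-1/k}}\right)dv.
\]
Integrate by parts once, differentiating the factors in parentheses. The tails of the two integrals beyond $U\ge1$ are then seen to be
\begin{equation}\label{tails}
O\left(\frac{1+|q|}{|p|}\,U^{\Re(z)-k}\right)\quad\text{and}\quad O\left(\frac{1+|p|}{|q|}\,U^{-\Re(a)}\right).
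\end{equation}
Both exponents are negative, which proves the first claim. For the second, expand $e^{-pu}$ by \eqref{cahen} and use
\[
\int_0^\infty u^{z-k-s}e^{-qu^{-k}}du=\frac1k\Gamma(s')q^{-s'}.
\]
The double integral converges absolutely.
\end{proof}

For $x>0$ and $0\le\theta\le\pi/2$, let $H_\theta(x)$ be the average of the four values $E(xe^{\pm i\theta},e^{\pm i\theta})$, the signs being independent. Then $H_{\pi/2}=H_z^{(k)}$. By Lemma \ref{damp}, $H_\theta\to H_z^{(k)}$ locally uniformly as $\theta\to\pi/2$, and for $\theta<\pi/2$ and $c>c_0$,
\begin{equation}\label{Htheta}
H_\theta(x)=\frac1{2\pi ik}\int_{(c)}\Gamma(s)\cos(\theta s)\,\Gamma(s')\cos(\theta s')\,x^{-s}\,ds.
\end{equation}

\subsection{Asymptotics of $H_z^{(k)}(x)$}
Define a continuous function $h$ on $(0,\infty)$ by
\begin{equation}\label{defh}
H_z^{(k)}(x)=y^{\frac12-a}h(y),\qquad y=(k+1)\left(\frac xk\right)^{\frac k{k+1}}.
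\end{equation}

\begin{lemma}\label{asym}
There are constants $\kappa_0\ne0,\kappa_1,\kappa_2,\dots$ such that for every $J\ge0$, as $y\to\infty$,
\[
h(y)=\sum_{j=0}^J\frac{\kappa_j}{y^j}\cos\left(y+\frac\pi4-\frac{j\pi}2\right)+O\left(y^{-J-1}\right).
\]
\end{lemma}
\begin{proof}
Put $u=(k/x)^{1/(k+1)}v$ in \eqref{defH}. This gives
\[
h(y)=\frac{(k+1)^{a-1}}2\sqrt y\,\sum_\pm\int_0^\infty v^{z-k}\cos\left(y\phi_\pm(v)\right)dv,\qquad\phi_\pm(v):=\frac{kv\pm v^{-k}}{k+1}.
\]
The phase $\phi_-$ has no critical point. The phase $\phi_+$ has only $v=1$, where $\phi_+=1$ and $\phi_+''=k$. Isolate this point by a smooth cutoff and substitute $\phi_+(v)=1+w^2$. Then \eqref{sp}, with $B(0)=\sqrt{2/k}$, yields an expansion of the stated form.

In each remaining piece take $w=\phi_\pm(v)$ as the variable. The piece becomes $\int_{\mathbb R}B(w)\cos(yw)\,dw$ with $B$ smooth, and $B=v^{z-k}/|\phi_\pm'(v)|$ when $v$ is near $0$ or $\infty$. There we have $|v\phi_\pm'|\asymp|w|\asymp v+v^{-k}$, and $\frac d{dw}=(v\phi_\pm')^{-1}v\frac d{dv}$. Hence
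\[
B^{(j)}(w)\ll_j(1+|w|)^{-\nu-j},\qquad\nu:=\min\{k-\Re(z),\Re(a)\}>0.
\]
Repeated integration by parts shows that these pieces are $O(y^{-N})$ for every $N$.
\end{proof}

\section{Vorono\"{\i} summation formula for $\sigma_z^{(k)}(n)$: Theorem \ref{main}}\label{vor}

\subsection{Smooth test functions}
\begin{proposition}\label{smooth}
For $f\in C_c^\infty(0,\infty)$ we have, with absolute convergence,
\[
\sum_{n=1}^\infty S_z^{(k)}(n)\int_0^\infty f(t)W_n(t)\,dt=\sum_{n=1}^\infty\sigma_z^{(k)}(n)f(n)-\int_0^\infty f(t)M(t)\,dt.
\]
\end{proposition}
\begin{proof}
The Mellin transform $F(w)=\int_0^\infty f(t)t^{w-1}dt$ is entire and decays faster than any power in vertical strips. Put $x=(2\pi)^{1+1/k}(nt)^{1/k}$ in \eqref{Htheta}, integrate against $4(2\pi t)^{a-1}f(t)$, and let $\theta\to\pi/2$. By Stirling's formula, the integrand in \eqref{Htheta} has polynomial growth uniformly in $\theta$. Dominated convergence therefore gives
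\begin{equation}\label{parseval}
\int_0^\infty f(t)W_n(t)\,dt=\frac1{2\pi ik}\int_{(c)}F(1-s')X(s)X(s')\,n^{-s/k}\,ds.
\end{equation}
Take $c>\max\{1,1+\Re(z)\}$, multiply by $S_z^{(k)}(n)$ and sum over $n$. Use \eqref{dirichlet} and \eqref{fe}, and put $w=1-s'$, so that $1-s=kw-z$. The sum converges absolutely and equals
\begin{equation}\label{shift}
\frac1{2\pi i}\int_{(\Re(a)-c/k)}F(w)\zeta(w)\zeta(kw-z)\,dw.
\end{equation}
Move this line to the right, past $w=1$ and $w=a$. The poles contribute $-\int fM$, and the new integral is $\sum\sigma_z^{(k)}(n)f(n)$ by \eqref{dirichlet} and Mellin inversion.
\end{proof}

\subsection{Localization}
\begin{proposition}\label{local}
Uniformly for $t$ in compact subsets of $(0,\infty)\setminus\mathbb Z$,
\[
\lim_{\epsilon\to0^+}\sum_{n=1}^\infty S_z^{(k)}(n)W_n(t)e^{-\epsilon n}=-M(t).
\]
\end{proposition}
\begin{proof}
Put
\[
\lambda_n:=n^{\frac1{k+1}},\qquad\xi:=2\pi(k+1)\left(t/k^k\right)^{\frac1{k+1}},\qquad A_n:=S_z^{(k)}(n)\lambda_n^{\frac12-a},
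\]
and let $\Omega$ be the set of $\xi>0$ for which $t\notin\mathbb Z$. By \eqref{defh},
\begin{equation}\label{xi}
S_z^{(k)}(n)W_n(t)=\omega(\xi)A_nh(\lambda_n\xi),\qquad\omega(\xi):=4(2\pi t)^{a-1}\xi^{\frac12-a}.
\end{equation}
Fix $J\ge1$ with $\sum|A_n|\lambda_n^{-J}<\infty$, write $D=d/d\xi$, and define
\[
v_n(\xi):=\frac{A_n}{\lambda_n^J}\cos\left(\lambda_n\xi+\frac\pi4-\frac{J\pi}2\right),\qquad V:=\sum_{n=1}^\infty v_n,\qquad L:=\sum_{j=0}^J\kappa_j\xi^{-j}D^{J-j}.
\]
Then $V$ is bounded and continuous on $\mathbb R$. Lemma \ref{asym} says that
\begin{equation}\label{split}
A_nh(\lambda_n\xi)=Lv_n(\xi)+R_n(\xi),
\end{equation}
where $R_n\ll|A_n|\lambda_n^{-J-1}$ locally uniformly on $(0,\infty)$. Thus $R:=\sum R_n$ is continuous. Proposition \ref{smooth}, applied to test functions supported away from the integers, now states that
\begin{equation}\label{ode}
LV=-R-M/\omega
\end{equation}
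in the sense of distributions on $\Omega$.

We claim that $V\in C^J(\Omega)$. By Leibniz's rule, $LV=\kappa_0D^JV+\sum_{j=1}^J\kappa_j'D^{J-j}(\xi^{-j}V)$ for some constants $\kappa_j'$. Integrate \eqref{ode} $J$ times on an interval of $\Omega$. This expresses $\kappa_0V$ as a $C^J$ function plus a combination of $j$-fold primitives of $\xi^{-j}V$ with $j\ge1$. So $V\in C^l$ implies $V\in C^{l+1}$ for $0\le l<J$, and the claim follows.

It remains to recognize the Abel means as convolutions. Let $\widehat P(\tau)=\exp(-|\tau|^{k+1})$. The function $\tau^j\widehat P(\tau)$ has $j+2$ continuous integrable derivatives, so $P^{(j)}(\xi)\ll(1+|\xi|)^{-j-2}$. With $\epsilon=\delta^{k+1}$ and $P_\delta(\xi)=\delta^{-1}P(\xi/\delta)$, we have
\[
\sum_{n=1}^\infty e^{-\epsilon n}v_n=P_\delta*V,\qquad\int_{\mathbb R}P_\delta=1,\qquad P_\delta^{(j)}(\xi)\ll\delta|\xi|^{-j-2}.
\]
Given a compact subset of $\Omega$, choose $\psi\in C_c^\infty(\Omega)$ equal to $1$ near it. As $\delta\to0$, we have $P_\delta*(\psi V)\to\psi V$ in $C^J$. On the compact set, $P_\delta*((1-\psi)V)$ and each of its derivatives are $O(\delta)$. Hence $\sum e^{-\epsilon n}Lv_n\to LV$ uniformly there. Since also $\sum e^{-\epsilon n}R_n\to R$ uniformly there, the result follows from \eqref{xi}--\eqref{ode}.
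\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}
Choose $\eta\in C_c^\infty(\alpha,\beta)$ equal to $1$ near every integer of $(\alpha,\beta)$. Put $f_0=\eta f$ and $f_1=(1-\eta)f$, both extended by zero outside $[\alpha,\beta]$. Proposition \ref{smooth} gives \eqref{maineq} for $f_0$. Since $\alpha,\beta\notin\mathbb Z$, the support of $f_1$ is a compact subset of $(0,\infty)\setminus\mathbb Z$. Integrating the limit in Proposition \ref{local} against $f_1$ therefore gives \eqref{maineq} for $f_1$, both sides being zero. Adding the two identities proves \eqref{maineq}. The last assertion is Abel's limit theorem.\qed

\section{Convergence of the dual series: Theorem \ref{conv}}\label{convsec}
We keep the notation of Section \ref{vor}, and put $\rho:=\max\{\Re(z),-\Re(z)/k\}$. Then \eqref{range} reads $\rho<r+\frac12$.

\begin{lemma}\label{count}
Let $\Re(z)\ne0$. There is $C_z>0$ such that for each fixed $\delta>0$, as $\Lambda\to\infty$,
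\[
\bigg|\sum_{\Lambda<\lambda_n\le\Lambda+\delta}S_z^{(k)}(n)\bigg|\sim C_z\,\delta\,\Lambda^{\Re(a)+\rho}.
\]
\end{lemma}
\begin{proof}
We use Dirichlet's hyperbola method and the estimate
\[
\sum_{m\le Y}m^{-s}=\zeta(s)+\frac{Y^{1-s}}{1-s}+O_s\left(Y^{-\Re(s)}\right)\qquad(Y\ge1,\ s\ne1).
\]
Let $N=\Lambda^{k+1}$. Since $\Re(z)<k$, we have $\sum_{d\le\Lambda}(N/d^k)^{\Re(a)-1}\ll\Lambda^{\Re(a)}$. Up to errors $O(\Lambda^{\Re(a)})$, the terms of $\sum_{d^km\le N}m^{a-1}$ with $m>\Lambda$ and with $m\le\Lambda$ therefore contribute, respectively,
\begin{align*}
\sum_{d\le\Lambda}\frac{N^ad^{-1-z}-\Lambda^a}{a}&=\frac{\zeta(1+z)}aN^a-\frac kz\Lambda^{a+1}+O\left(\Lambda^{\Re(a)}\right),\\
N^{\frac1k}\sum_{m\le\Lambda}m^{\frac zk-1}&=\zeta\left(1-\frac zk\right)N^{\frac1k}+\frac kz\Lambda^{a+1}+O\left(\Lambda^{\Re(a)}\right).
\end{align*}
Hence
\[
\sum_{\lambda_n\le\Lambda}S_z^{(k)}(n)=\frac{\zeta(1+z)}a\Lambda^{a+1+z}+\zeta\left(1-\frac zk\right)\Lambda^{a+1-\frac zk}+O\left(\Lambda^{\Re(a)}\right).
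\]
Take the difference at $\Lambda+\delta$ and $\Lambda$. The first term dominates if $\Re(z)>0$, and the second if $\Re(z)<0$. The dominant term is not zero, because $\zeta(s)\ne0$ for $\Re(s)>1$.
\end{proof}

If $r=\infty$, Proposition \ref{smooth} applies to $f$ extended by zero, and $\sum T_n$ converges. So let $r<\infty$.

\subsection{Convergence for $\rho<r+\frac12$}
Since $|S_z^{(k)}(n)|\le S_{\Re(z)}^{(k)}(n)$, Lemma \ref{count} gives
\begin{equation}\label{null}
e_l:=\sum_{l<\lambda_n\le l+1}|A_n|\lambda_n^{-r-1}\longrightarrow0\qquad(l\to\infty).
\end{equation}
Indeed, $e_l\ll l^{\rho-r-1/2}$ if $\Re(z)\ne0$. If $\Re(z)=0$, comparison with $S_{1/8}^{(k)}(n)$ gives $e_l\ll l^{-1/4}$.

The contributions of $f_0$ and of the $R_n$ to $\sum T_n$ converge absolutely. It thus suffices to treat $\sum\int gu_n$, where
\[
g:=f_1(t)\,\omega(\xi)\frac{dt}{d\xi},\qquad u_n:=\psi Lv_n,
\]
and $\psi\in C_c^\infty(\Omega)$ equals $1$ on the support of $g$. Write $\Delta_n(\tau):=1+\big||\tau|-\lambda_n\big|$. Integration by parts gives $\widehat g(\tau)\ll(1+|\tau|)^{-r-1}$ and $\widehat u_n(\tau)\ll|A_n|\Delta_n(\tau)^{-r-4}$. Since $\lambda_n\le(1+|\tau|)\Delta_n(\tau)$, we obtain
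\begin{equation}\label{prod}
\widehat g(-\tau)\widehat u_n(\tau)\ll|A_n|\lambda_n^{-r-1}\Delta_n(\tau)^{-3}.
\end{equation}

Let $g_\Lambda$ be the smooth function whose Fourier transform is $\widehat g$ on $[-\Lambda,\Lambda]$ and $0$ elsewhere. Then $g_\Lambda\to g$ in $L^2$ as $\Lambda\to\infty$. As $\psi g_\Lambda$ is a test function and $\psi LV$ is continuous,
\[
\sum_{n=1}^\infty\int g_\Lambda u_n=\int g_\Lambda\,\psi LV\longrightarrow\int g\,\psi LV.
\]
Apply Plancherel's formula to $\int(g-g_\Lambda)u_n$ if $\lambda_n\le\Lambda$, and to $\int g_\Lambda u_n$ if $\lambda_n>\Lambda$. In both cases only frequencies with $\Delta_n(\tau)\ge1+|\Lambda-\lambda_n|$ occur. So \eqref{prod} gives
\[
\sum_{\lambda_n\le\Lambda}\int gu_n-\sum_{n=1}^\infty\int g_\Lambda u_n\ll\sum_{n=1}^\infty\frac{|A_n|\lambda_n^{-r-1}}{(1+|\Lambda-\lambda_n|)^2}\ll\sum_{l=0}^\infty\frac{e_l}{(1+|\Lambda-l|)^2}.
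\]
This tends to $0$ by \eqref{null}, so the series converges.

\subsection{Divergence for $\rho\ge r+\frac12$}
Now define $g$ with $f$ in place of $f_1$, and let $[\xi_\alpha,\xi_\beta]$ be the image of $[\alpha,\beta]$. By \eqref{xi}, Lemma \ref{asym} and integration by parts,
\[
T_n=S_z^{(k)}(n)\lambda_n^{-a-r-\frac12}\left(Q(\lambda_n)+O(\lambda_n^{-1})\right),
\]
where
\[
Q(\lambda):=(-1)^r\kappa_0\left[g^{(r)}(\xi)\cos\left(\lambda\xi+\frac\pi4-\frac{(r+1)\pi}2\right)\right]_{\xi=\xi_\alpha}^{\xi=\xi_\beta}.
\]
By the definition of $r$, the function $Q$ has positive mean square. Thus $|Q(\Lambda)|\gg1$ along some sequence $\Lambda\to\infty$. Since $Q$ and $Q'$ are bounded, summation over $\Lambda<\lambda_n\le\Lambda+\delta$ gives, uniformly for $0<\delta\le1$,
\[
\Lambda^{a+r+\frac12}\sum T_n=Q(\Lambda)\sum S_z^{(k)}(n)+O\left(\left(\delta+\Lambda^{-1}\right)\sum S_{\Re(z)}^{(k)}(n)\right).
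\]
Fix $\delta$ small enough, and apply Lemma \ref{count} to both $z$ and $\Re(z)$. Along our sequence, the block $\sum T_n$ has modulus $\gg\Lambda^{\rho-r-1/2}\ge1$. Cauchy's criterion fails, and the proof of Theorem \ref{conv} is complete.\qed

\section{The kernel identity and Schwartz functions: Theorems \ref{kernel} and \ref{schwartz}}\label{extra}

\subsection{Proof of Theorem \ref{kernel}}
Let $c_0<c\le\frac{1+\Re(z)}{k+1}$, so that $\Re(s+s')\le1$ on $\Re(s)=c$. Let $I(s)$ be the integrand in \eqref{EMB}, with $(p,q)$ in a compact subset of $\mathcal D$, and let $s=\sigma+iT$ with $|T|$ large. Stirling's formula gives $I(s)\ll|T|^{\sigma-c}$ for $c-k\le\sigma\le c$. Moreover, for every $\sigma$,
\[
\left|\frac{I(s-k)}{I(s)}\right|=\frac{|p^kq|}{|(s-1)\cdots(s-k)(s'-1)|}\le\frac12.
\]
Hence $\int_{-\infty}^c|I(\sigma+iT)|\,d\sigma\ll1/\log|T|$. By Cauchy's theorem on horizontal half-strips, the tails of \eqref{EMB} beyond height $|T|$ satisfy the same bound. Both sides of \eqref{EMB} are therefore continuous on $\mathcal D$, and so agree there. In particular,
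\[
e^{\pm\frac{i\pi(1-a)}2}K_z^{(k)}\left(e^{\mp\frac{i\pi}{2k}}x\right)=\tfrac12\left(E(ix,\mp i)+E(-ix,\mp i)\right),
\]
and averaging over the sign proves the first equality.

It also follows that \eqref{Htheta} holds at $\theta=\pi/2$. In that formula apply
\[
\Gamma(s)\cos\left(\frac{\pi s}2\right)=\sqrt\pi\,2^{s-1}\frac{\Gamma(s/2)}{\Gamma((1-s)/2)}
\]
to both $s$ and $s'$, and put $s=-2kw$. Gauss's multiplication formula for $\Gamma(-kw)$ and $\Gamma(\frac12+kw)$ then gives, with $Y=\frac14\left(\frac x{2k}\right)^{2k}$,
\[
H_z^{(k)}(x)=\frac\pi{2^a\sqrt k}\cdot\frac1{2\pi i}\int_{(-\frac c{2k})}\frac{\Gamma\left(\frac{1-a}2-w\right)}{\Gamma\left(\frac a2+w\right)}\prod_{j=1}^k\frac{\Gamma\left(\frac{j-1}k-w\right)}{\Gamma\left(\frac{2j-1}{2k}+w\right)}\,Y^w\,dw.
\]
The integral is the one that defines the stated $G$-function.\qed

\begin{remark}
At $x=0$, the integral \eqref{defH} converges only if $\Re(z)<k-1$. In that case $E$ is continuous up to $p=0$, so Theorem \ref{kernel} extends to $x=0$ by continuity.
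\end{remark}

\subsection{Proof of Theorem \ref{schwartz}}
In \eqref{tails}, take $U=\max\{1,1/x\}$ in the first bound and $U=1$ in the second, and estimate the rest of the first integral trivially. This gives $H_\theta(x)\ll x^{-c}+x$ for any $c>c_0$, uniformly in $\theta$ and $x$. By partial integration, the Mellin transform $F$ of $f$ is meromorphic and decays rapidly in vertical strips. It has at most simple poles at $0,-1,-2,\dots$, with residue $f(0)$ at $0$.

The proof of \eqref{parseval} now applies for $c_0<c<1+\Re(z)$. The pole of $F(1-s')$ at $s'=1$ is cancelled by the zero of $X(s')$, so \eqref{parseval} persists for $c_0<c<k+1+\Re(z)$. We may therefore sum over $n$ as before, and reach \eqref{shift} with a line in $-1<\Re(w)<0$. The only new residue is $f(0)\zeta(0)\zeta(-z)=-\frac12\zeta(-z)f(0)$, at $w=0$.\qed

\section{Concluding remarks}\label{cr}
In Section \ref{pf}, the cutoff $\eta$ may be supported as close to the integers as we please. Theorem \ref{main} thus holds for every integrable $f$ which is smooth near the integers of $(\alpha,\beta)$. This gives one answer to the question about non-analytic test functions raised in \cite[Section 7]{dmv}.

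Our argument is qualitative. For applications to the error term in $\sum_{n\le x}\sigma_z^{(k)}(n)$, one would want the dependence on $\beta$, and on its distance from the integers, to be made explicit in Section \ref{convsec}.

\end{document}
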